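\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CH}{\widehat{CH}{}^1}
\newcommand{\Sob}{L^2_1}
\newcommand{\Dual}{L^2_{-1}}
\DeclareMathOperator{\dv}{div}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\done}{\ $\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Functoriality of the $\Sob$ arithmetic Chow group by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Bost's $\Sob$ arithmetic Chow groups of normal
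arithmetic surfaces admit pull-back and push-forward maps satisfying the
projection formula. For a suitable choice of Sobolev norms, the pull-back is a
multiple of an isometry. The statements about the push-forward, including the
archimedean projection formula, follow by transposition. No estimate or
computation is made at the ramification points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X$ be an arithmetic surface, by which we mean an integral normal scheme of
dimension two, projective and flat over $\Z$. In the theory of Gillet and
Soul\'e \cite{GS}, a divisor $D$ on $\X$ is compactified by a Green function $g$
on $\X(\C)$ which is smooth up to logarithmic terms. Summing over the fibers of
a ramified covering destroys this smoothness. Bost \cite{Bost} replaced smooth
functions by the Sobolev space $\Sob$ and obtained a larger group $\CH(\X)$,
which still carries a symmetric intersection pairing $\langle\ ,\ \rangle$. The
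purpose of this note is to give a simple proof of the following theorem of
Menares (\cite{Men}, Theorem 1.1).

\begin{thm}\label{main}
Let $\X,\Y$ be arithmetic surfaces and let $\ph:\X\to\Y$ be generically finite.
\begin{enumerate}
\item The rules $(E,f)\mapsto(\ph^*E,\ph^*f)$ and $(D,g)\mapsto(\ph_*D,\ph_*g)$
define homomorphisms
\[
\ph^*:\CH(\Y)\longrightarrow\CH(\X),\qquad
\ph_*:\CH(\X)\longrightarrow\CH(\Y).
\]
\item These are adjoint: $\langle\ph^*y,x\rangle=\langle y,\ph_*x\rangle$ for
$x\in\CH(\X)$ and $y\in\CH(\Y)$.
\end{enumerate}
\end{thm}

Here $D$ and $E$ are arbitrary Weil divisors. As usual on normal surfaces, the
curves contracted by $\ph$ are allowed rational multiplicities. This convention
is not needed if $\ph$ is finite or $\Y$ is regular, and in general it is forced
by (2) (Example \ref{half}).

The argument also covers admissible Green functions (\cite{Men}, Theorem 1.2).
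Let $\mu$ be a real 2-current of total mass one on $\X(\C)$, lying in the dual
$\Dual$ of $\Sob$. The pairs $(D,g)$ with
$dd^cg+\delta_{D(\C)}=(\deg D(\C))\,\mu$ define a subgroup $\CH(\X)_\mu$.

\begin{thm}\label{adm}
If $\mu\in\Dual(\X(\C))$ and $\nu\in\Dual(\Y(\C))$ are real and of total mass
one, the maps of Theorem \ref{main} restrict to
\[
\ph^*:\CH(\Y)_\nu\longrightarrow\CH(\X)_{\ph^*\nu/\deg\ph},\qquad
\ph_*:\CH(\X)_\mu\longrightarrow\CH(\Y)_{\ph_*\mu}.
\]
\end{thm}

The proof in \cite{Men} bounds the pull-back near the ramification points by a
weighted inequality of Hardy type. It goes through a separate bound for the
push-forward, a local study of the singularities of $\ph_*g$, and a lemma for
computing intersections from splittings that are not regular. The projection
formula is then checked term by term, integrating by parts. We replace all of
this by three observations.
\begin{itemize}
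\item The 2-form used to define the norm of $\Sob$ may have zeros. We can
therefore use a form on $\Y(\C)$ and its pull-back on $\X(\C)$. Then $\ph^*$
multiplies norms by exactly $\sqrt{\deg\ph}$.
\item A distribution $g$ is an $\Sob$-Green function for $D$ if and only if
$dd^cg+\delta_D$ is a continuous linear form on $\Sob$. The transpose of $\ph^*$
preserves this condition.
\item To intersect two Green functions, it is enough to split one of them. We
split the one on $\Y(\C)$. The archimedean projection formula then becomes the
definition of the push-forward of a current.
\end{itemize}
Besides elementary Hilbert space theory, the analysis rests on the ordinary
Poincar\'e inequality and on Weyl's lemma. Neither involves the map $\ph$.

Theorem \ref{main} was known to Bost, whose argument, reported in \cite{Men},
Remark 2.12, uses a density theorem of Deny and Lions. Bost and Charles have since
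developed the functoriality of $\Sob$-Green functions and the projection formula
for quasi-projective arithmetic surfaces (\cite{BC}, Chapter 3; see Section 3.5,
where the pull-back is defined on Cartier classes). Their framework includes
non-compact Riemann surfaces, while our global argument takes advantage of
compactness; the step-by-step comparison above is with \cite{Men} only.

The ingredients we use are known, and our contribution is the reduction of the
whole theorem to the continuity of $\ph^*$ by transposition. The idea of changing
the Sobolev norm so as to ignore ramification appears in work of Dinh, Kaufmann
and Wu on holomorphic correspondences (\cite{DKW}, Propositions 2.4 and 2.5), and
Lemma \ref{norms} is a variant of the first of these propositions. They also
estimate sums over local branches, which we do not need to do. The criterion in
the second observation is noted in \cite{Men}, Remark 2.15, where it depends on
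an appendix on sheaf cohomology. We prove it by the classical Hilbert space method
for the Poisson equation (cf.\ \cite{Don}). At the finite places we use Mumford's
construction \cite{Mum} and, as in \cite{BC}, the projection formula of algebraic
geometry.

\section{Functoriality on Riemann surfaces}

\subsection{The space $\Sob$ and its dual}

Let $X$ be a compact Riemann surface, possibly disconnected. Functions and
currents are real, $T[\alpha]$ is the value of a current $T$ on a test form
$\alpha$, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The space $\Sob(X)$
consists of the $L^2$ functions with first derivatives in $L^2$. It carries the
symmetric nonnegative form
\[
(u,v):=\frac{i}{2\pi}\int_X\partial u\wedge\bar\partial v,
\]
and $dd^cu[v]=-(u,v)$ for smooth $v$. Given a smooth 2-form $\sigma\ge0$, put
\[
\|u\|_\sigma^2:=\int_Xu^2\sigma+(u,u).
\]
If $\sigma$ has no zeros, this is the usual Hilbert norm on $\Sob(X)$, for which
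$C^\infty(X)$ is dense. We fix one such norm and denote it by $\|\cdot\|$. Let
$\Lambda$ be the finite dimensional space of locally constant functions. We use
two textbook facts.
\begin{itemize}
\item \emph{Poincar\'e inequality} (\cite{Aub}, Chapter 4, applied to each
component). There is a constant $C$ such that every $u\in\Sob(X)$ satisfies
$\|u-c\|^2\le C\,(u,u)$ for some $c\in\Lambda$.
\item \emph{Weyl's lemma} (\cite{For}, Sections 13 and 24). A distribution $u$ is
smooth if $dd^cu$ is smooth.
\end{itemize}

\begin{lem}\label{norms}
If $\sigma\ge0$ does not vanish identically on any component of $X$, then
$\|\cdot\|_\sigma$ is equivalent to $\|\cdot\|$.
\end{lem}

\pf We write $\lesssim$ for an inequality up to a factor independent of $u$.
Clearly $\|u\|_\sigma\lesssim\|u\|$. On $\Lambda$ both are norms, so they are
equivalent there. With $c$ as in the Poincar\'e inequality,
\[
\|u\|\lesssim\|u-c\|+\|c\|_\sigma
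\lesssim\|u-c\|+\|u\|_\sigma\lesssim\|u\|_\sigma.\quad\blacksquare
\]

Let $\Dual(X)$ be the space of 2-currents $T$ that are continuous on
$C^\infty(X)$ for $\|\cdot\|$. For such a current, $T[u]$ is defined by continuity
for all $u\in\Sob(X)$.

\begin{lem}\label{riesz}
If $T\in\Dual(X)$ vanishes on $\Lambda$, then $T=dd^cv$ for some $v\in\Sob(X)$.
\end{lem}

\pf By the Poincar\'e inequality, the inner product $(\cdot,\cdot)$ defines the
topology of the Hilbert space $\Sob(X)/\Lambda$. The Riesz representation theorem
gives $v$ such that $T[u]=-(v,u)$ for all $u$.\done

\begin{rem}\label{dual}
Subtracting a smooth 2-form $\eta$ with the same mass on each component, we can
write any $T\in\Dual(X)$ as $\eta+dd^cv$ with $v\in\Sob(X)$. So $T$ is locally the
$dd^c$ of an $\Sob$ function, and in particular its coefficient is locally a sum
of $L^2$ functions and first derivatives of such. Conversely, a current with the
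latter property lies in $\Dual(X)$, by a partition of unity. Our space is thus the
one used in \cite{Men}.
\end{rem}

\subsection{Green functions and their pairing}

Let $D=\sum a_P[P]$ be a divisor on $X$. A \emph{$C^\infty$-Green function} for
$D$ is a function $h$ that is locally of the form $-\log|t|^2+b$, where $t$ is a
meromorphic equation of $D$ and $b$ is smooth. A partition of unity shows that one
exists. An \emph{$\Sob$-Green function} for $D$ is a sum $g=h+\psi$, with $h$ as
above and $\psi\in\Sob(X)$. Such an expression is a \emph{regular splitting} of
$g$.

When $D$ is understood, we put $w(g):=dd^cg+\delta_D$ for any distribution $g$.
By the Poincar\'e--Lelong formula, $w(h)$ is the smooth form given locally by
$dd^cb$.

\begin{prop}\label{criterion}
A distribution $g$ is an $\Sob$-Green function for $D$ if and only if
$w(g)\in\Dual(X)$.
\end{prop}

\pf If $g=h+\psi$ is a regular splitting, then
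\begin{equation}\label{curv}
w(g)[u]=\int_Xu\,w(h)-(\psi,u),
\end{equation}
which is continuous in $u$. Conversely, suppose $w(g)\in\Dual(X)$ and let $h$ be a
$C^\infty$-Green function for $D$. The current $dd^c(g-h)=w(g)-w(h)$ lies in
$\Dual(X)$ and vanishes on $\Lambda$. By Lemma \ref{riesz} it equals $dd^cv$ with
$v\in\Sob(X)$. By Weyl's lemma $g-h-v$ is smooth, so $g-h\in\Sob(X)$.\done

Let $g_j=h_j+\psi_j$ ($j=1,2$) be regular splittings of Green functions for
divisors $D_j$ with disjoint supports. Write $h(D):=\sum a_Ph(P)$. Bost's pairing
(\cite{Bost}; see also \cite{Men}, Section 3.1) is defined by
\[
2\langle g_1,g_2\rangle:=h_2(D_1)+\int_Xh_1w(h_2)+\int_X\psi_1w(h_2)
+\int_X\psi_2w(h_1)-(\psi_1,\psi_2).
\]
It is symmetric and independent of the splittings. Grouping the second term with
the third, and the last two by \eqref{curv}, we obtain
\begin{equation}\label{pairing}
2\langle g_1,g_2\rangle=h_2(D_1)+g_1[w(h_2)]+w(g_1)[\psi_2].
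\end{equation}
The splitting of $g_1$ has disappeared.

\subsection{Pull-back and push-forward}\label{maps}

Let $\ph:X\to Y$ be a holomorphic map of compact Riemann surfaces, all of whose
fibers consist of $n\ge1$ points counted with multiplicity. Thus
$\int_X\ph^*\alpha=n\int_Y\alpha$ for every smooth 2-form $\alpha$.

\begin{prop}\label{pull}
The rule $\ph^*u=u\circ\ph$ defines a continuous map $\Sob(Y)\to\Sob(X)$.
\end{prop}

\pf Let $\sigma>0$ be a smooth 2-form on $Y$ and let $u\in C^\infty(Y)$. Taking
$\alpha=u^2\sigma+\frac{i}{2\pi}\partial u\wedge\bar\partial u$ gives
\[
\|\ph^*u\|_{\ph^*\sigma}^2=n\,\|u\|_\sigma^2 .
\]
The form $\ph^*\sigma\ge0$ has finitely many zeros, so Lemma \ref{norms} applies
to it, and $\ph^*$ extends continuously to $\Sob(Y)$. The extension is still
composition with $\ph$, because a convergent sequence in $\Sob$ has a subsequence
converging almost everywhere and preimages of null sets are null.\done

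The push-forward of a current is defined by $\ph_*T[\alpha]:=T[\ph^*\alpha]$. It
commutes with $dd^c$, since $\ph^*$ does, and it sends $\delta_D$ to
$\delta_{\ph_*D}$. As $\ph$ is a covering outside finite sets, on an integrable
function $g$ it is the usual trace:
\begin{equation}\label{trace}
\ph_*g(Q)=\sum_{\ph(P)=Q}g(P)\qquad\text{for almost all }Q\in Y.
\end{equation}

\begin{thm}\label{analytic}
Let $g$ and $f$ be $\Sob$-Green functions for divisors $D$ on $X$ and $E$ on $Y$.
Then $\ph^*f$ and $\ph_*g$ are $\Sob$-Green functions for $\ph^*E$ and $\ph_*D$.
If $\ph(|D|)\cap|E|=\emptyset$, then
\[
\langle g,\ph^*f\rangle=\langle\ph_*g,f\rangle.
\]
\end{thm}

\pf Let $f=k+\xi$ be a regular splitting. Composing the local expressions
$k=-\log|t|^2+b$ with $\ph$ shows that $\ph^*k$ is a $C^\infty$-Green function for
$\ph^*E$, with $w(\ph^*k)=\ph^*w(k)$. By Proposition \ref{pull},
$\ph^*f=\ph^*k+\ph^*\xi$ is a regular splitting.

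Next, $w(\ph_*g)=\ph_*w(g)$ is the linear form $u\mapsto w(g)[\ph^*u]$, which is
continuous on $\Sob(Y)$ by \eqref{curv} and Proposition \ref{pull}. By Proposition
\ref{criterion}, $\ph_*g$ is an $\Sob$-Green function for $\ph_*D$.

Finally, we apply \eqref{pairing} on $X$ and on $Y$:
\begin{align*}
2\langle g,\ph^*f\rangle
&=(\ph^*k)(D)+g[\ph^*w(k)]+w(g)[\ph^*\xi]\\
&=k(\ph_*D)+\ph_*g[w(k)]+w(\ph_*g)[\xi]
=2\langle\ph_*g,f\rangle.\quad\blacksquare
\end{align*}

\section{Functoriality on arithmetic surfaces}

\subsection{The arithmetic Chow group and its intersection pairing}

We recall the definitions, following \cite{Bost}, Section 5. A compactified
divisor on $\X$ consists of a Weil divisor $D$ and a conjugation invariant
$\Sob$-Green function $g$ for $D(\C)$. The group $\CH(\X)$ is obtained by dividing
out the principal pairs $(\dv r,-\log|r|^2)$, where $r$ is a nonzero rational
function. On representatives with no common component, the pairing is
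\[
\big\langle(D_1,g_1),(D_2,g_2)\big\rangle=D_1\cdot D_2+\langle g_1,g_2\rangle .
\]

The finite part $D_1\cdot D_2$ makes sense for any two divisors with rational
coefficients that are disjoint on the generic fiber. If $\X$ is regular, it is
$\sum m_P\log\#\kappa(P)$, where $\sum m_P[P]$ represents the intersection class
on $|D_1|\cap|D_2|$. For a generically finite morphism $\theta$ of \emph{regular}
arithmetic surfaces, the algebraic projection formula (\cite{Ful}, Proposition
2.3(c) and Section 20.1) reads
\begin{equation}\label{regular}
D\cdot\theta^*E=\theta_*D\cdot E
\end{equation}
whenever $\theta(|D|)$ and $|E|$ are disjoint on the generic fiber.

If $\X$ is only normal, one uses Mumford's definition \cite{Mum}. Let
$\rho:\X'\to\X$ be a resolution of singularities \cite{Lip}. The intersection form
is negative definite on the span of the curves contracted by $\rho$ (\cite{Liu},
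Section 9.1). So there is a unique divisor $\rho^*D$ with rational coefficients
that is orthogonal to these curves and satisfies $\rho_*\rho^*D=D$. It is the
ordinary pull-back if $D$ is Cartier. One sets
$D_1\cdot D_2:=\rho^*D_1\cdot\rho^*D_2$, which does not depend on $\rho$. For $F$
on $\X'$, the divisor $F-\rho^*\rho_*F$ is made of contracted curves, whence
\begin{equation}\label{mumford}
\rho^*D\cdot F=D\cdot\rho_*F .
\end{equation}

\subsection{Pull-back and push-forward of compactified divisors}

Let $\ph:\X\to\Y$ be generically finite of degree $n$. The map on complex points,
also denoted by $\ph$, is as in Section \ref{maps}. Choose a resolution
$\pi:\Y'\to\Y$, and then a resolution $\X'$ of the component of $\X\times_\Y\Y'$
that dominates $\X$. We get a resolution $\rho:\X'\to\X$ and a morphism
$\theta:\X'\to\Y'$ with $\ph\rho=\pi\theta$. On Weil divisors, $\ph_*$ is the
push-forward of cycles and
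\[
\ph^*E:=\rho_*\theta^*\pi^*E .
\]
This is the ordinary pull-back when $E$ is Cartier; see Remark \ref{intrinsic} for
a description in general. Since $\rho$ and $\pi$ are isomorphisms on generic
fibers, $\ph^*$ and $\ph_*$ induce the usual operations on the divisors $E(\C)$
and $D(\C)$.

\medskip
\noindent\textbf{Proof} of Theorem \ref{main}: Both rules are additive. They
preserve invariance under conjugation, which commutes with $\ph$. By Theorem
\ref{analytic}, they therefore send compactified divisors to compactified
divisors. On principal pairs they give
\begin{align*}
\ph^*(\dv s,-\log|s|^2)&=(\dv(s\circ\ph),-\log|s\circ\ph|^2),\\
\ph_*(\dv r,-\log|r|^2)&=(\dv Nr,-\log|Nr|^2),
\end{align*}
where $N$ is the norm of the extension of function fields. The second line
combines \eqref{trace} with the identity $\ph_*\dv r=\dv Nr$ (\cite{Ful},
Proposition 1.4 and Section 20.1). This proves (1).

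For (2), represent $x$ by $(D,g)$ and $y$ by $(E,f)$. Replacing $x$ by a multiple,
we may assume that $D$ has integer coefficients. By weak approximation, we may add
a principal pair to $(D,g)$ so that no component of $D$ lies in
$\ph^{-1}(|E|)\cup|\ph^*E|$. Both sides of (2) can then be computed on these
representatives. The archimedean parts agree by Theorem \ref{analytic}. For the
finite parts we use \eqref{mumford}, \eqref{regular} and \eqref{mumford} again:
\begin{equation}\label{finite}
D\cdot\ph^*E=\rho^*D\cdot\theta^*\pi^*E=\theta_*\rho^*D\cdot\pi^*E
=\pi_*\theta_*\rho^*D\cdot E=\ph_*D\cdot E .
\end{equation}
Hence $\langle x,\ph^*y\rangle=\langle\ph_*x,y\rangle$, which is (2) by
symmetry.\done

\noindent\textbf{Proof} of Theorem \ref{adm}: The current $\ph_*\mu$ has mass one,
and it lies in $\Dual$ by Proposition \ref{pull}. The pull-back on $\Dual$ is
defined by pulling back potentials. In the notation of Remark \ref{dual},
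\[
\ph^*(\eta+dd^cv)=\ph^*\eta+dd^c\ph^*v .
\]
This is unambiguous, since $\eta+dd^cv=0$ forces $v$ to be smooth. It takes values
in $\Dual$ and multiplies the total mass by $n$. Applied to $w(f)=w(k)+dd^c\xi$,
for a regular splitting $f=k+\xi$, it gives $\ph^*w(f)=w(\ph^*f)$. So if
$w(f)=(\deg E(\C))\,\nu$ and $w(g)=(\deg D(\C))\,\mu$, then
\[
w(\ph^*f)=\big(\deg\ph^*E(\C)\big)\frac{\ph^*\nu}{n},\qquad
w(\ph_*g)=\ph_*w(g)=\big(\deg\ph_*D(\C)\big)\,\ph_*\mu.\quad\blacksquare
\]

We end with two comments on the pull-back of Weil divisors. The proofs above do
not depend on them.

\begin{rem}\label{intrinsic}
The divisor $\ph^*E$ is independent of the resolutions. Let $C$ be a curve on $\X$
that is not contracted by $\ph$. The maps $\rho$ and $\pi$ are isomorphisms over
the generic points of $C$ and $\ph(C)$. So the multiplicity of $C$ in $\ph^*E$ is
the integer $\operatorname{ord}_C(t\circ\ph)$, where $t$ is an equation of $E$ at
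the generic point of $\ph(C)$. Two choices of $\ph^*E$ thus differ by a
combination $V$ of contracted curves, and \eqref{finite} with $D=V$ gives
$\rho^*V\cdot\rho^*V=V\cdot V=0$. Negative definiteness, applied to the birational
part of the Stein factorization of $\ph\rho$, shows that $V=0$.
\end{rem}

\begin{ex}\label{half}
Let $p$ be a prime, let $\Y\subset\mathbb{P}^2_\Z$ be given by $T_1T_2=p^2T_0^2$,
and let $\ph:\X\to\Y$ be the blow-up of its only singular point. The fiber of $\Y$
at $p$ is a pair of lines $L_1+L_2$. The surface $\X$ is regular, and its fiber at
$p$ is a reduced chain $L_1'+C+L_2'$ with $C\cdot C=-2\log p$. Hence
$\ph^*L_1=L_1'+\frac12C$, and for $y=(L_1,0)$ and $x=(L_2',0)$ we find
$\langle y,\ph_*x\rangle=\frac12\log p$. But every class on $\X$ with integer
multiplicities pairs with $x$ to an element of $\Z\log p$. So no definition of
$\ph^*y$ with integer multiplicities can satisfy the projection formula.
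\end{ex}

\end{document}
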